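\documentclass[10pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{property}[theorem]{Property}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\veps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\bdelta}{\bm{\delta}}
\newcommand{\MP}{M_{\mathrm{pair}}}

\begin{document}

\title{A Short Proof of the Large Deviation Principle\\ for Self-Interacting Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
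Let $G$ assign a transition kernel on a finite set $\Delta^o$ to each probability measure on $\Delta^o$, and let $\{X_n\}$ be the process that takes each step according to $G$ evaluated at its current empirical measure $L^n$. Budhiraja, Waterbury and Zoubouloglou proved a large deviation principle for $\{L^n\}$ by stochastic control methods. We give a short proof in which both bounds come from one likelihood ratio estimate. The only probabilistic limit theorem used is the ergodic theorem for finite Markov chains. The proof also removes two of their hypotheses: $G$ need not be affine, and no positive solution of $\pi G(\pi)=\pi$ is assumed.
\end{abstract}

\section{Introduction}

This work concerns the empirical measures of self-interacting Markov chains on a finite set $\Delta^o$. Such a chain is specified by an initial state and a map $G$ from probability measures on $\Delta^o$ to transition kernels. Given the past, $X_n$ is drawn from $G(L^n)(X_{n-1},\cdot)$, where $L^n\doteq n^{-1}\sum_{i=0}^{n-1}\bdelta_{X_i}$. Examples include generalized P\'olya urns, some reinforced random walks, and the scheme of Aldous, Flannery and Palacios \cite{AFP} for simulating quasi-stationary distributions.

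A large deviation principle (LDP) for $\{L^n\}$ was established by Budhiraja, Waterbury and Zoubouloglou \cite{BWZ}. Their upper bound holds for Lipschitz $G$. Their lower bound also requires that $G$ be affine, that a communication condition hold, that $\pi G(\pi)=\pi$ have a strictly positive solution, and that every state be visited almost surely. Their proof starts from a stochastic control representation, passes to a reversed logarithmic time scale, and identifies weak limits of random measures. For the lower bound, a near-optimal control is perturbed, mollified and discretized, and is then tracked by a controlled chain built from a sequence of stopping times. Our aim is to prove the same theorem by a much shorter route. The result, Theorem \ref{thm:main}, has the same rate function and weaker hypotheses.

Several other works are closely related. The case of constant $G$ is due to Donsker and Varadhan \cite{DV}. Budhiraja and Waterbury \cite{BW} treated strictly positive affine kernels that do not depend on the current state. Franchini obtained sample path LDPs for two-color urns with nonlinear urn functions \cite{F17}, and for urns with nonbinary increments and strictly positive increment probabilities \cite{F25}, by a change of measure from independent increments. In these urns, too, the next step does not depend on the current state. Budhiraja and Coghi \cite{BC} proved a continuous time analogue of the theorem of \cite{BWZ}, again by control methods and with an affine hypothesis for the lower bound. Coghi and Garrahan \cite{CG} gave a formal derivation for jump processes by tilting.

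The proof runs as follows. We record a path of length $n$ as a function on $(0,1]$ whose value at $k/n$ is the point mass at the $k$-th transition. These functions lie in a compact space. We compare the law of the path with that of a Markov chain whose kernel $q$ is piecewise constant in $k/n$. If the transition probabilities $G$ are replaced by $G\vee\veps$, the normalized log-likelihood ratio is uniformly close to a continuous function $J_{q,\veps}$ on this space, and the supremum of these functions is the cost $J$ that defines the rate function. The upper bound and the compactness of level sets follow at once. The lower bound uses the same estimate and two observations about the zeros of $G$. First, the truncation at $\veps$ has no effect on an event whose probability under the comparison chain stays bounded away from zero, and this is all that a change of measure needs. Second, when $m$ is moved toward a fixed positive measure, the entries of $G(m)$ can shrink by at most a constant factor. This replaces the affine hypothesis.

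Several ingredients are borrowed. Covering by finitely many exponential estimates, and changing measure to an ergodic chain, are classical; see \cite{DV,DZ}. The use of likelihood ratios on the unit time interval, with a modification of degenerate transition probabilities, appears for urns in \cite{F17}. Mixing with a positive stationary measure and passing to piecewise constant controls are steps in \cite{BWZ}, and the integral formula for the trajectory in Lemma \ref{lem:rate} appears in \cite{BC}. No large deviation result is used as an input.

\subsection{Notation}

Let $\Delta^o\doteq\{1,\dots,d\}$ and $\RR_+\doteq[0,\infty)$. For a finite set $S$, $\clp(S)$ is the set of probability measures on $S$, $\bdelta_x$ is the point mass at $x$, and $\|\cdot\|$ is the $\ell^1$ norm. The set of transition kernels on $\Delta^o$ is $\clk(\Delta^o)$. Coordinates are written either as subscripts or as arguments. For a measure $m$ and a kernel $K$, let $(m\otimes K)_{x,y}\doteq m_xK_{x,y}$. The marginals of $\nu\in\clp(\Delta^o\times\Delta^o)$ are $\nu_{(1)}$ and $\nu_{(2)}$, and $\nu$ is \emph{balanced} if they are equal. Relative entropy is $R(\nu\|\mu)\doteq\sum_a\nu_a\log(\nu_a/\mu_a)\in[0,\infty]$. In sums of this kind, terms of weight zero are omitted. Logarithms, maxima and inequalities act on vectors coordinatewise. A \emph{rate function} is a $[0,\infty]$-valued function with compact sublevel sets.

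\subsection{Outline}

Section \ref{sec:main} describes the model and states the theorem. Section \ref{sec:rep} rewrites the rate function on the unit interval and proves the likelihood ratio estimate. Sections \ref{sec:upper} and \ref{sec:lower} give the upper and lower bounds at the level of paths, and Section \ref{sec:level} deduces the theorem. Section \ref{sec:examples} contains examples.

\section{Setting and Main Result}\label{sec:main}

\subsection{Description of the Model}

Fix $x_0\in\Delta^o$ and $G:\clp(\Delta^o)\to\clk(\Delta^o)$. Let $X_0\doteq x_0$ and, for $k\in\NN$,
\[
L^k\doteq\frac1k\sum_{i=0}^{k-1}\bdelta_{X_i},\qquad
P(X_k=y\mid X_0,\dots,X_{k-1})=G(L^k)_{X_{k-1},y},\quad y\in\Delta^o.
\]
For a $d\times d$ matrix $A$ with entries in $\{0,1\}$, put $A_+\doteq\{(x,y):A_{x,y}=1\}$. Let $\cla$ be the set of such matrices for which every $G(m)$ vanishes outside $A_+$. Throughout, $A\in\cla$ is fixed, and $\clp(A_+)$ is regarded as a subset of $\clp(\Delta^o\times\Delta^o)$.

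\subsection{Statement of Results}

The upper bound needs only continuity of $G$. For the lower bound we assume the following.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item \textup{[Lipschitz Continuity]} For some $L_G<\infty$, $\|G(m)-G(m')\|\le L_G\|m-m'\|$ for all $m,m'\in\clp(\Delta^o)$.
\item \textup{[Communication Structure]} The matrix $A$ is irreducible, and there is a $\delta_0>0$ such that $G(m)_a\ge\delta_0\min_zm_z$ for all $a\in A_+$ and $m\in\clp(\Delta^o)$.
\item \textup{[Accessibility]} For some $r\in\NN$, $P(\{X_0,\dots,X_r\}=\Delta^o)>0$.
\end{enumerate}
\end{assumption}

We recall the rate function of \cite{BWZ}. Given $m\in\clp(\Delta^o)$ and a measurable $\eta:\RR_+\to\clp(\Delta^o\times\Delta^o)$, let $M:\RR_+\to\RR^d$ be the unique continuous solution of
\begin{equation}\label{eq:ode}
M(t)=m-\int_0^t\eta_{(1)}(s)\,ds+\int_0^tM(s)\,ds.
\end{equation}
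Let $\clu(m)$ be the set of those $\eta$ that have the following property.

\begin{property}\label{prop}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\eta(s)\in\clp(A_+)$ for a.e.\ $s$.
\item $\eta(s)$ is balanced for a.e.\ $s$.
\item $M$ takes values in $\clp(\Delta^o)$, and there is a $2$-Lipschitz map $\MP:\RR_+\to\clp(A_+)$ such that both marginals of $\MP(t)$ equal $M(t)$ for every $t$.
\end{enumerate}
\end{property}

With $\inf\emptyset=\infty$, define
\begin{equation}\label{eq:I}
I_A(m)\doteq\inf_{\eta\in\clu(m)}\int_0^\infty e^{-s}R\big(\eta(s)\,\|\,\eta_{(1)}(s)\otimes G(M(s))\big)\,ds.
\end{equation}

\begin{theorem}\label{thm:main}
Let $G$ be continuous and $A\in\cla$. Then $I_A$ is a rate function and, for every closed $F\subseteq\clp(\Delta^o)$,
\[
\limsup_{n\to\infty}n^{-1}\log P(L^{n+1}\in F)\le-\inf_{m\in F}I_A(m).
\]
If Assumption \ref{ass} holds, then also, for every open $O\subseteq\clp(\Delta^o)$,
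\[
\liminf_{n\to\infty}n^{-1}\log P(L^{n+1}\in O)\ge-\inf_{m\in O}I_A(m).
\]
\end{theorem}

The proof is completed in Section \ref{sec:level}. From now on $G$ is assumed continuous.

\begin{remark}
Theorem \ref{thm:main} contains the main theorem of \cite{BWZ}. Parts 1 and 2 of Assumption \ref{ass} are among the hypotheses made there for the lower bound, and part 3 follows from their hypothesis that each state is visited almost surely. Their other two hypotheses, the affine property and the positive fixed point, are not used.
\end{remark}

\section{A Likelihood Ratio Representation}\label{sec:rep}

\subsection{The Rate Function on the Unit Interval}

Let $\Gamma$ be the set of measurable maps $\gamma:(0,1]\to\clp(A_+)$, identified when they agree a.e., with the metric
\[
\rho(\gamma,\gamma')\doteq\sup_{0\le t\le1}\Big\|\int_0^t(\gamma(u)-\gamma'(u))\,du\Big\|.
\]
The primitives of elements of $\Gamma$ are exactly the functions on $[0,1]$ that vanish at $0$ and have all difference quotients in $\clp(A_+)$. They are $1$-Lipschitz and form a closed set in the uniform norm, so $\Gamma$ is compact by the Arzel\`a--Ascoli theorem. For $\gamma\in\Gamma$ put
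\[
M^\gamma(u)\doteq\frac1u\int_0^u\gamma_{(1)}(v)\,dv,\qquad
g^\gamma(u)\doteq G(M^\gamma(u)),\qquad
D(\gamma)\doteq\sup_{0\le t\le1}\Big\|\int_0^t(\gamma_{(1)}(u)-\gamma_{(2)}(u))\,du\Big\|.
\]
For each $u\in(0,1]$, all three are continuous in $\gamma$. Also, $D(\gamma)=0$ if and only if $\gamma(u)$ is balanced for a.e.\ $u$. Define the \emph{cost}
\[
J(\gamma)\doteq\int_0^1R\big(\gamma(u)\,\|\,\gamma_{(1)}(u)\otimes g^\gamma(u)\big)\,du\quad\text{if }D(\gamma)=0,
\qquad J(\gamma)\doteq\infty\quad\text{otherwise}.
\]

\begin{lemma}\label{lem:rate}
For every $m\in\clp(\Delta^o)$, $I_A(m)=\inf\{J(\gamma):\gamma\in\Gamma,\ M^\gamma(1)=m\}$.
\end{lemma}

\begin{proof}
Up to null sets, the relation $\eta(s)=\gamma(e^{-s})$ is a bijection between the $\eta$ satisfying Property \ref{prop}(a),(b) and the $\gamma\in\Gamma$ with $D(\gamma)=0$. The solution of \eqref{eq:ode} is
\[
M(t)=e^t\Big(m-\int_0^te^{-s}\eta_{(1)}(s)\,ds\Big)=e^t\big(m-M^\gamma(1)\big)+M^\gamma(e^{-t}).
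\]
If (c) holds, then $M$ is bounded, so $m=M^\gamma(1)$. Conversely, if $m=M^\gamma(1)$, then $M(t)=M^\gamma(e^{-t})$, and (c) holds with $\MP(t)\doteq e^t\int_t^\infty e^{-s}\eta(s)\,ds$, whose a.e.\ derivative $\MP-\eta$ has norm at most $2$. In this case the substitution $u=e^{-s}$ turns the integral in \eqref{eq:I} into $J(\gamma)$.
\end{proof}

\subsection{The Cost as a Supremum of Continuous Functions}

Write $\langle\gamma,f\rangle\doteq\int_0^1\sum_{a\in A_+}\gamma_a(u)f_a(u)\,du$. The function
\[
\ell(\nu)\doteq\sum_{a\in A_+}\nu_a\log\nu_a-\sum_{x\in\Delta^o}\nu_{(1)}(x)\log\nu_{(1)}(x)
\]
is continuous and bounded on $\clp(A_+)$, and $R(\nu\|\nu_{(1)}\otimes K)=\ell(\nu)-\sum_a\nu_a\log K_a$ for every kernel $K$. Hence
\begin{equation}\label{eq:split}
J(\gamma)=\int_0^1\ell(\gamma(u))\,du+\langle\gamma,-\log g^\gamma\rangle\qquad\text{if }D(\gamma)=0.
\end{equation}

A \emph{step function} is one that, for some $N$, is constant on each interval $((j-1)/N,j/N]$, $1\le j\le N$. Let $\bar\gamma^N$ be the step function obtained by averaging $\gamma$ over these intervals. By Lebesgue's differentiation theorem, $\bar\gamma^N\to\gamma$ a.e., and therefore in $\Gamma$.

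Let $\clk_A$ be the set of kernels that are positive on $A_+$ and zero elsewhere. No row of $A$ vanishes, since $A\in\cla$, so normalizing the rows of $A$ gives a kernel $K^0\in\clk_A$. Let $\clq$ be the set of step functions $q:(0,1]\to\clk_A$. For $q\in\clq$ and $\veps\in(0,1]$ define
\[
J_{q,\veps}(\gamma)\doteq\langle\gamma,\log q\rangle+\langle\gamma,-\log(g^\gamma\vee\veps)\rangle+D(\gamma)/\veps.
\]

\begin{lemma}\label{lem:sup}
Each $J_{q,\veps}$ is continuous on $\Gamma$, and $J=\sup_{q,\veps}J_{q,\veps}$.
\end{lemma}

\begin{proof}
Let $\gamma^j\to\gamma$. Then $\langle\gamma^j,f\rangle\to\langle\gamma,f\rangle$ for step functions $f$, and hence, by approximation in $L^1$, for all bounded measurable $f$. The functions $f^j\doteq\log q-\log(g^{\gamma^j}\vee\veps)$ converge boundedly and pointwise on $A_+$ to $f\doteq\log q-\log(g^\gamma\vee\veps)$. Thus $\langle\gamma^j,f^j-f\rangle\to0$, and continuity follows.

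As $\veps\downarrow0$, the sum of the last two terms of $J_{q,\veps}(\gamma)$ increases to $\langle\gamma,-\log g^\gamma\rangle$ if $D(\gamma)=0$, and to $\infty$ otherwise. By \eqref{eq:split} it remains to show that
\[
\sup_{q\in\clq}\langle\gamma,\log q\rangle=\int_0^1\ell(\gamma(u))\,du.
\]
The inequality $\le$ is the nonnegativity of relative entropy. For the converse, write each value $\nu$ of $\bar\gamma^N$ as $\nu_{(1)}\otimes K$, with $K$ a kernel vanishing outside $A_+$. On the corresponding interval let $q\doteq(1-N^{-1})K+N^{-1}K^0$. Then $q\in\clq$ and, for $N\ge2$,
\[
\langle\gamma,\log q\rangle=\langle\bar\gamma^N,\log q\rangle\ge\int_0^1\ell(\bar\gamma^N(u))\,du+\log(1-N^{-1}).
\]
The right side tends to $\int_0^1\ell(\gamma(u))\,du$ by bounded convergence.
\end{proof}

\subsection{Likelihood Ratios}

Let $\Omega_n$ be the set of paths $\om=(x_0,x_1,\dots,x_n)$ from the initial state $x_0$ whose transitions $a_k\doteq(x_{k-1},x_k)$ all lie in $A_+$. We regard $L^1,\dots,L^{n+1}$ as functions of $\om$. Define $\gamma^\om\in\Gamma$ by
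\[
\gamma^\om(u)\doteq\bdelta_{a_k},\qquad (k-1)/n<u\le k/n.
\]
In particular, $M^{\gamma^\om}(1)=L^n$. For $q\in\clq$ and $\veps\in(0,1]$ put
\[
P_n(\om)\doteq\prod_{k=1}^nG(L^k)_{a_k},\qquad
P_n^\veps(\om)\doteq\prod_{k=1}^n\big(G(L^k)_{a_k}\vee\veps\big),\qquad
Q_n(\om)\doteq\prod_{k=1}^nq_{a_k}(k/n).
\]
Both $P_n$ and $Q_n$ are probability measures on $\Omega_n$. The first is the law of $(X_0,\dots,X_n)$, and the second is the law of the Markov chain that uses the kernel $q(k/n)$ at step $k$. Clearly $P_n\le P_n^\veps$.

\begin{lemma}\label{lem:lr}
For each $q\in\clq$ and $\veps\in(0,1]$, uniformly in $\om\in\Omega_n$,
\[
P_n^\veps(\om)=Q_n(\om)\exp\{-nJ_{q,\veps}(\gamma^\om)+o(n)\}.
\]
\end{lemma}

\begin{proof}
We examine the three terms of $J_{q,\veps}(\gamma^\om)$ in turn. The function $q$ is constant on $((k-1)/n,k/n]$ for all but a bounded number of $k$, and $\log q$ is bounded on $A_+$. So $\langle\gamma^\om,\log q\rangle=n^{-1}\log Q_n(\om)+O(1/n)$.

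For $u\in((k-1)/n,k/n]$ we have $kL^k=nu\,M^{\gamma^\om}(u)+(k-nu)\bdelta_{x_{k-1}}$, and so $\|L^k-M^{\gamma^\om}(u)\|\le2/k$. If $h$ is a common modulus of continuity of the maps $m\mapsto\log(G(m)_a\vee\veps)$, $a\in A_+$, then
\[
\big|\langle\gamma^\om,\log(g^{\gamma^\om}\vee\veps)\rangle-n^{-1}\log P_n^\veps(\om)\big|\le\frac1n\sum_{k=1}^nh(2/k)\longrightarrow0.
\]

Finally, $\int_0^t(\gamma^\om_{(1)}-\gamma^\om_{(2)})\,du$ equals $n^{-1}(\bdelta_{x_0}-\bdelta_{x_k})$ at $t=k/n$ and is affine between these times. Hence $D(\gamma^\om)\le2/n$.
\end{proof}

\section{Large Deviation Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every closed $C\subseteq\Gamma$,
\[
\limsup_{n\to\infty}n^{-1}\log P_n(\gamma^\om\in C)\le-\inf_{\gamma\in C}J(\gamma).
\]
\end{theorem}

\begin{proof}
Fix a real $b<\inf_CJ$. By Lemma \ref{lem:sup}, the open sets $\{J_{q,\veps}>b\}$ cover the compact set $C$, so finitely many of them do. For each of these, Lemma \ref{lem:lr} gives
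\[
P_n\big(J_{q,\veps}(\gamma^\om)>b\big)\le e^{-nb+o(n)}\sum_{\om\in\Omega_n}Q_n(\om)=e^{-nb+o(n)}.
\]
Add these bounds and let $b\uparrow\inf_CJ$.
\end{proof}

\section{Large Deviation Lower Bound}\label{sec:lower}

Assumption \ref{ass} is in force throughout this section.

\begin{theorem}\label{thm:lower}
For every open $U\subseteq\Gamma$,
\[
\liminf_{n\to\infty}n^{-1}\log P_n(\gamma^\om\in U)\ge-\inf_{\gamma\in U}J(\gamma).
\]
\end{theorem}

Call $\gamma\in\Gamma$ \emph{regular} if it is a step function whose values are balanced and positive on $A_+$. We first reduce to regular $\gamma$, and then change measure to the Markov chain for which $\gamma$ is typical.

\subsection{Step 1: Approximation by Regular Functions}

\begin{lemma}\label{lem:approx}
Let $U\subseteq\Gamma$ be open and let $\gamma\in U$ satisfy $J(\gamma)<b<\infty$. Then $U$ contains a regular element of cost less than $b$.
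\end{lemma}

\begin{proof}
The kernel $K^0$ is irreducible, so its invariant distribution $\pi^0$ is positive. Thus $\sigma\doteq\pi^0\otimes K^0$ is balanced and positive on $A_+$. For $\theta\in(0,1)$ put
\[
\gamma^\theta\doteq(1-\theta)\gamma+\theta\sigma,\qquad g^\theta\doteq g^{\gamma^\theta}.
\]
Then $D(\gamma^\theta)=0$ and $M^{\gamma^\theta}=(1-\theta)M^\gamma+\theta\pi^0$. With $c\doteq\delta_0\min_z\pi^0_z$, parts 2 and 1 of Assumption \ref{ass} give, on $A_+$,
\begin{equation}\label{eq:dom}
g^\theta\ge c\theta,\qquad g^\gamma\le g^\theta+2L_G\theta\le(1+2L_G/c)\,g^\theta.
\end{equation}
By the first bound, and since $-\log g^\theta\ge0$,
\[
\langle\gamma^\theta,-\log g^\theta\rangle\le\langle\gamma,-\log g^\theta\rangle-\theta\log(c\theta).
\]
By the second, $0\le-\log g^\theta\le\log(1+2L_G/c)-\log g^\gamma$. This majorant is integrable against $\gamma$, by \eqref{eq:split} and $J(\gamma)<\infty$. Since $g^\theta\to g^\gamma$ pointwise as $\theta\downarrow0$, dominated convergence gives $\langle\gamma,-\log g^\theta\rangle\to\langle\gamma,-\log g^\gamma\rangle$. Also $\int_0^1\ell(\gamma^\theta)\,du\to\int_0^1\ell(\gamma)\,du$. Hence $\limsup_{\theta\downarrow0}J(\gamma^\theta)\le J(\gamma)$, and we can fix $\theta$ so that $\xi\doteq\gamma^\theta$ lies in $U$ and $J(\xi)<b$.

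The averages $\bar\xi^N$ have balanced values and satisfy $\bar\xi^N\ge\theta\sigma$. They are therefore regular, and $g^{\bar\xi^N}\ge c\theta$ on $A_+$. They converge to $\xi$ a.e.\ and in $\Gamma$, so $g^{\bar\xi^N}\to g^\xi$ pointwise. Bounded convergence in \eqref{eq:split} now gives $J(\bar\xi^N)\to J(\xi)$. Take $N$ large.
\end{proof}

\subsection{Step 2: The Comparison Chain}

We use the ergodic theorem in the following form. Let $K\in\clk_A$ have invariant distribution $\pi$, and let $\{Y_i\}$ be a Markov chain with kernel $K$ and any initial state. Then
\begin{equation}\label{eq:erg}
\frac1k\sum_{i=1}^k\bdelta_{(Y_{i-1},Y_i)}\longrightarrow\pi\otimes K\qquad\text{a.s.}
\end{equation}
This is \cite[Theorem 1.10.2]{Norris} for the chain $\{(Y_{i-1},Y_i)\}$, which is irreducible on $A_+$.

\begin{lemma}\label{lem:tilt}
Let $\gamma$ be regular, and let $Q_n$ correspond to the $q\in\clq$ defined by $\gamma(u)=\gamma_{(1)}(u)\otimes q(u)$.
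\begin{enumerate}[label=\textup{(\alph*)}]
\item For every neighborhood $V$ of $\gamma$, $Q_n(\gamma^\om\in V)\to1$.
\item There are $\veps,p\in(0,1]$ such that $Q_n\big(P_n(\om)=P_n^\veps(\om)\big)\ge p$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\gamma(u)$ is balanced, $\gamma_{(1)}(u)$ is the invariant distribution of $q(u)$.

(a) Let $(s,t]$ be an interval on which $\gamma$ is constant. Under $Q_n$, the transitions $a_k$ with $ns<k\le nt$ are those of a chain with kernel $q(t)$. There are only finitely many states from which this chain can start, so \eqref{eq:erg} gives
\[
\int_s^t\gamma^\om\,du=\frac1n\sum_{ns<k\le nt}\bdelta_{a_k}+O(1/n)\longrightarrow(t-s)\gamma(t)
\]
in $Q_n$-probability. Adding over such intervals, $\int_0^t\gamma^\om\,du\to\int_0^t\gamma\,du$ in probability for each $t\in[0,1]$. These primitives are $1$-Lipschitz, so $\rho(\gamma^\om,\gamma)\to0$ in probability.

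(b) Choose $N$ so that $\gamma$ is constant on $(0,1/N]$, and let $\{Y_i\}$ be the chain with kernel $q(1/N)$ started at $x_0$. By Assumption \ref{ass}(3), some $w\in\Omega_r$ visits every state and has $P_r(w)>0$. The transitions of $w$ lie in $A_+$, so $(Y_0,\dots,Y_r)=w$ with positive probability. On this event, the numbers
\[
\lambda_k\doteq\min_{x\in\Delta^o}\frac1k\,\#\{0\le i<k:Y_i=x\},\qquad k>r,
\]
are all positive, and by \eqref{eq:erg} they have a positive limit a.s. So, for some $\alpha>0$,
\[
p\doteq P\big((Y_0,\dots,Y_r)=w\text{ and }\lambda_k\ge\alpha\text{ for all }k>r\big)>0.
\]

Let $n\ge Nr$ and $n'\doteq\lfloor n/N\rfloor$. Under $Q_n$, $(x_0,\dots,x_{n'})$ has the law of $(Y_0,\dots,Y_{n'})$. Thus, with $Q_n$-probability at least $p$, the path $\om$ begins with $w$ and $\min_xL^k(x)\ge\alpha$ for $r<k\le n'+1$. For such a path and $n'+1<k\le n$,
\[
kL^k(x)\ge(n'+1)L^{n'+1}(x)\ge\alpha n/N,\qquad x\in\Delta^o.
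\]
Hence $\min_xL^k(x)\ge\alpha/N$ for all $r<k\le n$, and Assumption \ref{ass}(2) gives $G(L^k)_{a_k}\ge\delta_0\alpha/N$ for these $k$. For $k\le r$ we have $G(L^k)_{a_k}\ge P_r(w)$. So $P_n(\om)=P_n^\veps(\om)$ with $\veps\doteq\min\{\delta_0\alpha/N,\,P_r(w)\}$.
\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may suppose that $\inf_UJ<\infty$. Fix a real $b>\inf_UJ$. By Lemma \ref{lem:approx} there is a regular $\gamma\in U$ with $J(\gamma)<b$. Take $q,\veps,p$ from Lemma \ref{lem:tilt}. By Lemma \ref{lem:sup}, $V\doteq U\cap\{J_{q,\veps}<b\}$ is an open set containing $\gamma$. Lemma \ref{lem:tilt} then shows that
\[
B_n\doteq\{\om\in\Omega_n:\gamma^\om\in V,\ P_n(\om)=P_n^\veps(\om)\}
\]
satisfies $Q_n(B_n)\ge p/2$ for large $n$. By Lemma \ref{lem:lr},
\[
P_n(\gamma^\om\in U)\ge\sum_{\om\in B_n}P_n^\veps(\om)\ge e^{-nb+o(n)}Q_n(B_n)\ge\frac p2\,e^{-nb+o(n)}.
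\]
Let $b\downarrow\inf_UJ$.
\end{proof}

\section{Compactness of Level Sets and Proof of the Main Result}\label{sec:level}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\Phi(\gamma)\doteq M^\gamma(1)$ is continuous on the compact space $\Gamma$, and $J$ is lower semicontinuous by Lemma \ref{lem:sup}. So the infimum in Lemma \ref{lem:rate} is attained whenever it is finite, and $\{I_A\le k\}=\Phi(\{J\le k\})$ is compact for each $k<\infty$.

For $B\subseteq\clp(\Delta^o)$ we have $P(L^n\in B)=P_n(\gamma^\om\in\Phi^{-1}(B))$, and $\inf_BI_A=\inf_{\Phi^{-1}(B)}J$ by Lemma \ref{lem:rate}. Apply Theorem \ref{thm:upper} to $\Phi^{-1}(F)$ and Theorem \ref{thm:lower} to $\Phi^{-1}(O)$. This gives the two bounds for $L^n$, and hence for $L^{n+1}$, since $(n+1)/n\to1$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{enumerate}
\item Let $\Pi$ be a transition kernel on $\Delta^o\cup\{0\}$ whose restriction to $\Delta^o$ is irreducible. Let $\phi:[0,1]\to\RR_+$ be Lipschitz, with $t\le\phi(t)\le\kappa t$ for some $\kappa\ge1$, and put
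\[
G(m)_{x,y}\doteq\Pi_{x,y}+\Pi_{x,0}\,\frac{\phi(m_y)}{\sum_z\phi(m_z)},\qquad
A_+\doteq\{(x,y)\in\Delta^o\times\Delta^o:\Pi_{x,y}+\Pi_{x,0}>0\}.
\]
The denominator lies in $[1,\kappa]$, so $G$ is Lipschitz and $G(m)_{x,y}\ge\kappa^{-1}(\Pi_{x,y}+\Pi_{x,0})\min_zm_z$. Irreducibility of $A$ and accessibility follow from $G(m)_{x,y}\ge\Pi_{x,y}$. Thus the LDP holds. The choice $\phi(t)=t$ is the scheme of \cite{AFP}, treated in \cite{BWZ}. Other choices, such as $\phi(t)=t+t^2$, give maps $G$ that in general are not affine.

\item Under parts 1 and 2 of Assumption \ref{ass}, part 3 is necessary for the lower bound. If it fails, then $P(L^n\in O)=0$ for all $n$, where $O$ is the open set of strictly positive measures. On the other hand, with $\sigma$ and $\pi^0$ as in the proof of Lemma \ref{lem:approx}, $\pi^0\in O$ and $I_A(\pi^0)\le R(\sigma\|\pi^0\otimes G(\pi^0))<\infty$. This occurs for P\'olya's urn $G(m)_{x,y}=m_y$ with $d\ge2$, which never leaves $x_0$.
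\end{enumerate}

\end{document}
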